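\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathsf{#1}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Lq}{\Lambda^q}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\sr}{\mathsf r}
\newcommand{\su}{\mathsf s}
\newcommand{\sg}{\mathsf g}
\newcommand{\sP}{\mathsf p}
\newcommand{\sQ}{\mathsf q}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
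\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[The Birkhoff--Maltsev problem for lattices with one atom]{The Birkhoff--Maltsev problem\\ for lattices with one atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Birkhoff--Maltsev problem asks which lattices are lattices of
subquasivarieties. We solve it, in countable signatures, for all lattices with
one atom. A lattice $L$ with a new zero adjoined is such a lattice if and only
if $L$ is dually algebraic, join-semidistributive, and has countably many
cocompact elements; five unary operations always suffice. The same three
conditions characterise the intervals of arbitrary subquasivariety lattices of
countable signature. In particular, a finite lattice with one atom is a
subquasivariety lattice if and only if it is join-semidistributive. The main
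step is an analogue of the Gr\"atzer--Schmidt theorem: every algebraic
meet-semidistributive lattice with countably many compact elements is the
congruence lattice of a semilattice with endomorphisms.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The subquasivarieties of a quasivariety $\K$ form a lattice $\Lq(\K)$ under
inclusion. If $\K$ is the equivalent algebraic semantics of a logic, in the sense
of Blok and Pigozzi~\cite{BP89}, then the dual of $\Lq(\K)$ is the lattice of
extensions of that logic by inference rules. The question which lattices are of
the form $\Lq(\K)$ goes back to Birkhoff~\cite{Bir46} and Maltsev~\cite{Mal68},
and much of the theory of quasivarieties has grown around it; see the
books~\cite{Gor98,AHNN22} and the survey~\cite{AADK04}.

Even closely related logics give very different lattices. Kowalski and
S\l omczy\'nska~\cite{KS26} recently proved that $\Lq(\var{Ho})$, where
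$\var{Ho}$ is the variety of Hilbert algebras with zero, is completely
distributive and has the size of the continuum. They contrast this with Heyting
algebras, which are \emph{Q-universal} in the sense of Sapir~\cite{Sap85}: every
subquasivariety lattice of finite signature occurs among the quotients of
sublattices of theirs. One feature is shared by the two lattices: each has a
single atom, corresponding to classical logic. The present article determines
all subquasivariety lattices with a single atom, and all intervals in
subquasivariety lattices, for countable signatures.

Every $\Lq(\K)$ is dually algebraic and join-semidistributive. There are further
necessary conditions, most of which are expressed by means of the equaclosure
operator~\cite{Gor98,AN12a,AHNN22}. Representation theorems are known for special
classes: lattices of algebraic subsets of algebraic lattices (Gorbunov and
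Tumanov~\cite{GT80}), finite distributive lattices (Tumanov~\cite{Tum83}), and
completely distributive dually algebraic lattices with cocompact zero
(Adaricheva, Hyndman, Nation and Nishida~\cite{AHNN22}). The finite atomistic
case was settled by Adaricheva, Dziobiak and Gorbunov~\cite{ADG93}. Adaricheva,
Gorbunov and Tumanov~\cite{AGT03} showed that every finite join-semidistributive
lattice \emph{embeds} into some $\Lq(\K)$. Closest to our work are the papers of
Adaricheva and Nation~\cite{AN12a,AN12b}. They prove that $\Lq(\K)$ is dual to
the congruence lattice of a semilattice with operators, and obtain a converse for
certain monoids of operators, including groups. Such a converse, like its
extensions in~\cite{AHNN22}, applies to a given lattice once a suitable
semilattice has been found for it.

Our first main result, in Section~\ref{sec:semilattices}, provides the
semilattices. We show that the congruence lattices of countable semilattices with
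endomorphisms are exactly the algebraic meet-semidistributive lattices with
countably many compact elements (Theorem~\ref{thm:con}). This is a counterpart of
the theorem of Gr\"atzer and Schmidt~\cite{GS63} for algebras with a semilattice
operation.

The second main result, in Section~\ref{sec:quasivarieties}, is the
characterisation itself (Theorem~\ref{thm:main}). Write $\one+L$ for $L$ with a
new least element.
\begin{quote}
\emph{A lattice $L$ is isomorphic to an interval in a subquasivariety lattice of
countable signature if and only if it is dually algebraic, join-semidistributive,
and has countably many cocompact elements. In that case $\one+L\cong\Lq(\K)$ for a
quasivariety $\K$ of algebras with five unary operations.}
\end{quote}
Thus, in countable signatures, every other restriction on subquasivariety
lattices disappears when a new zero is adjoined. For varieties, the corresponding
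theorems are due to Je\v zek~\cite{Jez76} (intervals) and to Pigozzi and
Tardos~\cite{PT99} (a new zero). For finite $L$ our result upgrades the embedding
of~\cite{AGT03} to an isomorphism onto a principal filter. As a special case it
answers positively the question of~\cite[Section~3]{AN12b} whether the
\emph{leaf}, the lattice of convex subsets of a four-element chain with a new
zero, is a subquasivariety lattice. We do not solve the Birkhoff--Maltsev problem
for lattices with several atoms, or for uncountable signatures; as explained in
Remark~\ref{rem:limits}, the answer must be different there.

\section{Preliminaries}\label{sec:prelim}

The proofs of the representation theorems use only elementary lattice theory and
compactness. Countable sets may be finite, and algebras are nonempty. Power sets
carry the product topology.

\subsection{Lattices}
A lattice is \emph{join-semidistributive} if it satisfies
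\begin{equation}\label{eq:sd}\tag{$\mathrm{SD}_\vee$}
 x\vee y=x\vee z\ \Longrightarrow\ x\vee y=x\vee(y\wedge z),
\end{equation}
and \emph{meet-semidistributive} if it satisfies the dual law. An element $m$ of
a complete lattice $L$ is \emph{cocompact} if $\bigwedge Y\leq m$ implies
$\bigwedge Y_0\leq m$ for some finite $Y_0\subseteq Y$. The cocompact elements
form a meet-subsemilattice $M$ containing $1$. The lattice is \emph{dually
algebraic} if every element is a meet of members of $M$. In that case
\begin{equation}\label{eq:continuity}
 a\vee\bigwedge Y=\bigwedge\{a\vee y:y\in Y\}
\end{equation}
for every downward directed $Y\subseteq L$. Note that if $\Phi$ is a filter of
$M$ and $m\in M$, then $\bigwedge\Phi\leq m$ if and only if $m\in\Phi$.

An interval $[a,b]$ of a dually algebraic lattice is dually algebraic, and its
cocompact elements are the $m\wedge b$ with $a\leq m\in M$. Indeed, these
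elements are cocompact in $[a,b]$, they are closed under finite meets, and every
element of $[a,b]$ is a meet of some of them.

\subsection{Semilattices with endomorphisms}
A \emph{semilattice with endomorphisms} is an algebra $\alg T=(T;\vee,H)$, where
$(T;\vee)$ is a semilattice and each $h\in H$ is a unary operation preserving
$\vee$. We call it countable if $T$ and $H$ are. Unlike the operators
of~\cite{AN12a}, the members of $H$ need not preserve a least element. By a theorem
of Papert~\cite{Pap64}, the congruence lattice of a semilattice is
meet-semidistributive; hence so is its sublattice $\Con\alg T$.

For $\theta\in\Con\alg T$ write $k\vdash_\theta l$ if $(k,k\vee l)\in\theta$.
This relation determines $\theta$. It is transitive, contains $\geq$, is
preserved by $H$, and for each $k$ the set $\{l:k\vdash_\theta l\}$ is an ideal.

Let $\Id T$ be the set of ideals of $T$, \emph{including the empty one}. It is a
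closed subset of $2^T$. Call $X\subseteq\Id T$ \emph{stable} if it is
topologically closed, contains $\emptyset$ and $T$, and is closed under binary
intersections and under $I\mapsto h^{-1}(I)$ for all $h\in H$. The following is a
variant of the duality of Fajtlowicz and Schmidt~\cite{FS76}, which was extended
to operators in~\cite{HNN16}.

\begin{lemma}\label{lem:duality}
The stable sets, ordered by inclusion, form a lattice dually isomorphic to
$\Con\alg T$.
\end{lemma}

\begin{proof}
For a congruence $\theta$, the set $X_\theta$ of ideals which are unions of
$\theta$-classes is stable. For a stable $X$, the relation
$\theta_X\deq\{(k,l):k\in I\Leftrightarrow l\in I\text{ for all }I\in X\}$ is a
congruence. Both maps reverse order. The ideal $I_k\deq\{l:k\vdash_\theta l\}$ is
the least member of $X_\theta$ containing $k$, and this gives
$\theta_{X_\theta}=\theta$.

Now let $\theta=\theta_X$, so that $X\subseteq X_\theta$ and
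$I_k=\bigcap\{I\in X:k\in I\}$. Being closed, $X$ contains limits of nets of its
members, hence nonempty intersections and directed unions. So $I_k\in X$. Each
nonempty $I\in X_\theta$ is the directed union of the $I_k$ with $k\in I$, and
therefore $X_\theta=X$.
\end{proof}

\subsection{Quasivarieties}
A quasivariety is a class closed under isomorphic copies, substructures,
ultraproducts and direct products, including the empty product. We shall use the
following standard facts, valid also in signatures with relation symbols;
see~\cite[Chapter~5]{Gor98}.

\begin{lemma}\label{lem:necessary}
For every quasivariety $\K$, the lattice $\Lq(\K)$ is dually algebraic and
join-semidistributive. Its cocompact elements are the subquasivarieties which are
finitely axiomatisable relative to $\K$. In a countable signature there are
countably many of them.
\end{lemma}

\section{Congruence lattices of semilattices with endomorphisms}\label{sec:semilattices}

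Fix a dually algebraic join-semidistributive lattice $L$ whose set $M$ of
cocompact elements is countable. We will construct a space $G$ whose points have
\emph{types} in $L$, and a semilattice $T$ of subsets of $G$. Restriction to the
points of type at most $a$ defines a congruence $\theta_a$ of $T$. The difficulty
is to find enough endomorphisms to eliminate all other congruences. They will
come from the fact that $G$ is made of chains which contain small copies of one
another.

\subsection{Blocks}
A \emph{block} is a pair $\beta=(e,f)$ of elements of $M$, its \emph{ends}, with
$e<f$. We say that $\beta$ \emph{avoids} $m\in M$ if $f\wedge m\leq e$, and that
$\beta$ \emph{catches} $a\in L$ if $a\leq f$ and $a\nleq e$. A \emph{subdivision}
of $\beta$ is a sequence of blocks $(e_0,e_1),\ldots,(e_{n-1},e_n)$ with $e_0=e$
and $e_n=f$. The following properties are immediate.
\begin{enumerate}[label=(B\arabic*)]
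\item\label{B1} The elements avoided by $(e,f)$ form a downset of $M$ which
contains $e$ and does not contain $1$.
\item\label{B2} If $\beta$ catches $a$ and avoids $m$, then $a\nleq m$.
\item\label{B3} Each block in a subdivision of $\beta$ avoids everything that
$\beta$ avoids. If $\beta$ catches $a$, then so does some block in the
subdivision.
\end{enumerate}
The next lemma is the only place where semidistributivity is used. Its proof
employs the familiar alternating sequences associated with~\eqref{eq:sd}.

\begin{lemma}\label{lem:split}
Let $m,m'\in M$. A block which avoids $m\wedge m'$ has a subdivision in which
every block avoids $m$ or $m'$.
\end{lemma}

\begin{proof}
Let the block be $(e,f)$. Put $m_i=m$ for even $i$ and $m_i=m'$ for odd $i$, and
define a descending sequence above $e$ by
\[
 x_0\deq f,\qquad x_{i+1}\deq e\vee(x_i\wedge m_i).
\]
By~\eqref{eq:continuity}, its meet $x$ satisfies
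$x=e\vee(x\wedge m)=e\vee(x\wedge m')$. So~\eqref{eq:sd} gives
$x=e\vee(x\wedge m\wedge m')=e$. Since $e$ is cocompact, $x_n=e$ for some $n$.

It remains to replace the $x_i$ by cocompact elements. Put $y_n\deq e$. Suppose
$y_{i+1}\in M$ is given and $y_{i+1}\geq x_{i+1}$. Then
$x_i\wedge m_i\leq y_{i+1}$, and $x_i$ is a directed meet of members of $M$, so
there is $y_i\in M$ with $y_i\geq x_i$ and $y_i\wedge m_i\leq y_{i+1}$. Let
$z_i\deq f\wedge y_0\wedge\cdots\wedge y_i$. Then
$f=z_0\geq z_1\geq\cdots\geq z_n=e$ and $z_i\wedge m_i\leq z_{i+1}$. After
deleting repetitions we have the required subdivision.
\end{proof}

Let $N$ be a finite meet-subsemilattice of $M$ containing $1$. A block is
\emph{$N$-prime} if, whenever it avoids $m\wedge m'$ with $m,m'\in N$, it avoids
$m$ or $m'$. The elements of $N$ which it does not avoid then form a principal
filter of $N$.

\begin{lemma}\label{lem:prime}
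Every block has a subdivision into $N$-prime blocks.
\end{lemma}

\begin{proof}
If a block is not $N$-prime, then by Lemma~\ref{lem:split} and~\ref{B3} it has a
subdivision into blocks each of which avoids strictly more elements of $N$. Apply
induction on the number of elements of $N$ not avoided.
\end{proof}

\subsection{The chains $C_m$}
By Lemma~\ref{lem:prime} we can choose finite meet-subsemilattices
$N_0\subseteq N_1\subseteq\cdots$ of $M$, containing $1$ and with union $M$, so
that every block $\beta$ with ends in $N_k$ has a subdivision into $N_k$-prime
blocks with ends in $N_{k+1}$. Fix one such subdivision for each $\beta$ and $k$.
The \emph{$k$-list} of $\beta$ is a finite sequence of blocks in two parts.
\begin{itemize}
\item First come the \emph{guests}: all $N_k$-prime blocks with ends in $N_{k+1}$
that avoid every element of $N_k$ avoided by $\beta$, in some fixed order.
\item Then come the \emph{heirs}: the blocks of the chosen subdivision of
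$\beta$, in increasing order.
\end{itemize}
A block may occur both as a guest and as an heir; these are different entries.

For $m\in M\setminus\{1\}$, pick $n$ with $m\in N_n$ and form the following
ordered tree. The root has level $n$ and label $(m,1)$. A vertex of level $k$
with label $\beta$ has one child of level $k+1$ for each entry of the $k$-list of
$\beta$, labelled by that entry and ordered from left to right as in the list.
Let $C_m$ be the set of infinite branches, with the left-to-right order and the
usual compact topology. The \emph{cylinder} $[x]$, consisting of the branches
through a vertex $x$, is a clopen interval. Each clopen subset of $C_m$ is a union
of cylinders of level $k$, for every sufficiently large $k$, and each nonempty
closed subset has a least element. Let $\Omega$ be the disjoint union of all the
$C_m$, with points of different chains incomparable.

Let $t\in\Omega$ have label $\beta_k$ at level $k$, and let $\Av(t)$ be the set of
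those $m\in M$ which are avoided by $\beta_k$ for all sufficiently large $k$. The
definition of the lists and~\ref{B3} give
\begin{equation}\label{eq:persist}
 m\in N_k\text{ and }\beta_k\text{ avoids }m\ \Longrightarrow\ m\in\Av(t).
\end{equation}
By~\ref{B1}, and since $\beta_{k+1}$ is $N_k$-prime, $M\setminus\Av(t)$ is a
filter of $M$. We define the \emph{type} of $t$ as
$\tau(t)\deq\bigwedge(M\setminus\Av(t))$, so that for $m\in M$
\begin{equation}\label{eq:type}
 \tau(t)\nleq m\ \Longleftrightarrow\ m\in\Av(t).
\end{equation}

If two vertices $x,y$, in the same tree or in different trees, have the same level
and the same label, then the subtrees rooted at them are identical. This gives a
map $\varphi\colon[x]\to[y]$ which is an order isomorphism and a homeomorphism,
and preserves types. We call such maps \emph{links}. There are countably many
links, and the restriction of a link to a cylinder in its domain is a link. A
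\emph{tail} is a nonempty clopen upset of some $C_m$.

\begin{prop}\label{prop:tails}
For every tail $U$ there is a unique $\mu(U)\in M$ such that, for all $a\in L$,
\begin{equation}\label{eq:tail}
 a\nleq\mu(U)\ \Longleftrightarrow\ \tau(t)\leq a\text{ for some }t\in U.
\end{equation}
We have $\mu(C_m)=m$. Moreover, if $t\in\Omega$ and $\tau(t)\nleq\mu(U)$, then
there is a link $\varphi$ with $t\in\dom\varphi$ and $\ran\varphi\subseteq U$.
\end{prop}

\begin{proof}
Uniqueness is clear. Let $U\subseteq C_m$. Call a vertex \emph{main} if it is
reached from the root by passing to heirs only. On each level the rightmost vertex
is main, and the labels of the main vertices, read from left to right, form a
subdivision of $(m,1)$. Take $n$ such that $U$ is a union of cylinders of level
$n$. Let $e$ be the lower end of the label of the leftmost main vertex of level
$n$ whose cylinder lies in $U$. Then for every $k\geq n$,
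\begin{equation}\label{eq:main}
 \begin{gathered}
 \text{the labels of the main vertices $x$ of level $k$ with $[x]\subseteq U$}\\
 \text{form a subdivision of $(e,1)$.}
 \end{gathered}
\end{equation}
We show that $\mu(U)\deq e$ has the required properties. If $U=C_m$, then $e=m$.

Let $t\in U$. Let $y$ be the last main vertex of level at most $n$ on $t$, and let
$(e',f')$ be its label. By~\ref{B1} and~\eqref{eq:persist} we have $e'\in\Av(t)$.
The leftmost main descendant $x$ of $y$ on level $n$ has a label with lower end
$e'$. Either $x=y$, or $t$ passes through a guest of $y$, in which case $[x]$ is
to the right of $t$. In both cases $[x]\subseteq U$, so $e\leq e'$. Hence
$e\in\Av(t)$, that is, $\tau(t)\nleq e$. This proves the backward direction
of~\eqref{eq:tail}.

Suppose $a\nleq e$. Then $(e,1)$ catches $a$. By~\eqref{eq:main} and~\ref{B3},
there is a branch $t\in U$ all of whose labels from level $n$ on catch $a$.
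By~\ref{B2}, no member of $\Av(t)$ is above $a$. So every cocompact element above
$a$ is above $\tau(t)$, and $\tau(t)\leq a$.

Finally, let $t\in\Omega$ have labels $\beta_k$, and let $\tau(t)\nleq e$. Take
$k\geq n$ so large that $t$ has a vertex on level $k$ and $\beta_{k+1}$ avoids
$e$. Let $a$ be the least element of $N_k$ not avoided by the $N_k$-prime block
$\beta_{k+1}$. By~\ref{B1} we have $a\nleq e$. So by~\eqref{eq:main} there is a
vertex $x$ of level $k$ with $[x]\subseteq U$ whose label $\beta$ catches $a$. If
$\beta$ avoids $m'\in N_k$, then $a\nleq m'$ by~\ref{B2}, and so $\beta_{k+1}$
avoids $m'$. Thus $\beta_{k+1}$ is a guest in the $k$-list of $\beta$. The
corresponding child of $x$ has the same level and label as the vertex of $t$ on
level $k+1$, and this gives the link.
\end{proof}

\subsection{The semilattice $T$}
We now use links as letters. For every nonempty word $v$ in these letters define
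$E_v\subseteq\Omega$ by
\[
 E_\varphi\deq{\uparrow}\ran\varphi,\qquad
 E_{v\varphi}\deq{\uparrow}\varphi(E_v\cap\dom\varphi),
\]
where ${\uparrow}Y$ is the upset generated by $Y$ in $\Omega$. Each $E_v$ is a
tail or is empty, and
\begin{equation}\label{eq:monotone}
 E_v\subseteq E_u\ \Longrightarrow\ E_{vw}\subseteq E_{uw}
 \quad\text{for every word }w.
\end{equation}
Let
\[
 G\deq\{(v,t):v\text{ is a nonempty word and }t\in E_v\}
\]
be the topological sum of the sets $E_v$. The type of $(v,t)$ is $\tau(t)$. For
$W\subseteq G$ put $W_v\deq\{t:(v,t)\in W\}$. If $w=\varphi_1\cdots\varphi_n$, we
write $t\cdot w$ for $\varphi_n(\cdots\varphi_1(t)\cdots)$ when this is defined;
for empty $w$ it is $t$. Note that $\tau(t\cdot w)=\tau(t)$, and that $t\in E_v$
implies $t\cdot w\in E_{vw}$.

\begin{defn}\label{def:test}
A set $W\subseteq G$ is a \emph{test} if the following conditions hold for all
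nonempty words $v$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $W_v$ is a clopen downset of $E_v$, and it is empty for all but
finitely many $v$.
\item\label{T2} If $t\in E_v\cap\dom\varphi$ and $\varphi(t)\in W_{v\varphi}$,
then $t\in W_v$.
\item\label{T3} If $t\in W_v$, then there is a word $w$, possibly empty, such that
$t\cdot w$ is defined and $W_{vw}=E_{vw}$.
\end{enumerate}
The set of all tests is denoted by $T$.
\end{defn}

Tests are compact and open in $G$. There are countably many of them, and they are
closed under finite unions. So $(T;\cup)$ is a countable semilattice. For tests
$V,W$ let $\mathcal U(V,W)$ be the family of all nonempty sets of the form
$E_u\setminus V_u$, where $u$ is a word with $W_u=E_u$. By~\ref{T1} this is a
finite family of tails, so we can define
\[
 \delta(V,W)\deq\bigwedge\{\mu(U):U\in\mathcal U(V,W)\}\in M.
\]

\begin{lemma}\label{lem:delta}
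Let $V,W\in T$ and $a\in L$. The set $W\setminus V$ contains a point of type at
most $a$ if and only if $a\nleq\delta(V,W)$. Every element of $M$ is of the form
$\delta(V,W)$.
\end{lemma}

\begin{proof}
Let $(v,t)\in W\setminus V$ and take $w$ as in~\ref{T3}. By~\ref{T2} for $V$ we
have $t\cdot w\notin V_{vw}$, so $t\cdot w$ lies in a member of
$\mathcal U(V,W)$. Therefore the types occurring in $W\setminus V$ are exactly
those occurring in members of $\mathcal U(V,W)$, and the first claim follows
from~\eqref{eq:tail}. For the second, note that $\delta(\emptyset,\emptyset)=1$.
If $m\neq1$ and $\iota$ is the identity link on $C_m$, then
$W=\{\iota\}\times C_m$ is a test and $\delta(\emptyset,W)=m$.
\end{proof}

\subsection{The endomorphisms}
Let $v,u$ be nonempty words and $\varphi$ a link such that
$\dom\varphi\subseteq E_v$ and $\ran\varphi\subseteq E_u$. Then
$E_{v\varphi}={\uparrow}\ran\varphi\subseteq E_u$. By~\eqref{eq:monotone} we can
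define a type-preserving partial map $F$ from $G$ to $G$ putting
\begin{align*}
 F(v,s)&\deq(u,\varphi(s))&&\text{for }s\in\dom\varphi,\\
 F(v\varphi w,s)&\deq(uw,s)&&\text{for }s\in E_{v\varphi w},\ w\text{ possibly empty}.
\end{align*}
The preimage of a test under $F$ may violate~\ref{T1} or~\ref{T2} at the word $v$.
To repair this, let $Z(v,\varphi)$ be the compact set consisting of
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} all $(v,s)\in G$ with $s<\min\dom\varphi$, and
\item\label{Z2} if $v=v'\psi$ with $v'$ nonempty, all $(v',s)\in G$ such that
$s\in\dom\psi$ and $\psi(s)\in\dom\varphi$.
\end{enumerate}

\begin{lemma}\label{lem:endo}
If $R$ is a test containing $Z(v,\varphi)$, then
\begin{equation}\label{eq:endo}
 h(W)\deq R\cup F^{-1}(W)
\end{equation}
defines an endomorphism of $(T;\cup)$.
\end{lemma}

\begin{proof}
The map preserves unions, so we need only show that $Y\deq h(W)$ is a test
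whenever $W$ is. We have
\[
 Y_v=R_v\cup\varphi^{-1}(W_u),\qquad
 Y_{v\varphi w}=R_{v\varphi w}\cup(W_{uw}\cap E_{v\varphi w}),
\]
and $Y$ agrees with $R$ at all other words. Since $\varphi$ is monotone and its
domain is an interval, \ref{Z1} shows that $Y_v$ is a downset of $E_v$. The rest
of~\ref{T1} is clear. As $R$ is a test, \ref{T2} and~\ref{T3} have to be checked
only for points of $F^{-1}(W)$.

For~\ref{T2}, let $(v'\psi,\psi(s))\in F^{-1}(W)$, where $s\in E_{v'}$. There are
three cases. If $v'\psi=v$, then $(v',s)\in R$ by~\ref{Z2}. If $v'\psi=v\varphi$,
then $F(v,s)=F(v\varphi,\varphi(s))\in W$. If $v'=v\varphi w$, then
$(uw\psi,\psi(s))\in W$ and $s\in E_{uw}$, so $F(v',s)=(uw,s)\in W$ by~\ref{T2}
for $W$. In each case $(v',s)\in Y$.

For~\ref{T3}, let $(v\varphi w,s)\in F^{-1}(W)$. There is a word $w'$ such that
$s\cdot w'$ is defined and $W_{uww'}=E_{uww'}$. Then
$Y_{v\varphi ww'}=E_{v\varphi ww'}$, as required. If $(v,s)\in F^{-1}(W)$, then
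$(v\varphi,\varphi(s))\in F^{-1}(W)$, and we use the word $\varphi w'$, where $w'$
is the word just found for the latter point.
\end{proof}

Let $H$ be the set of all endomorphisms~\eqref{eq:endo}, for all choices of
$v,u,\varphi$ and $R$ as above. Then $\alg T\deq(T;\cup,H)$ is a countable
semilattice with endomorphisms.

\begin{prop}\label{prop:derive}
Let $\theta\in\Con\alg T$ and let $V^i\vdash_\theta W^i$ for $i$ in a finite set
$J$. If $\bigwedge_{i\in J}\delta(V^i,W^i)\leq\delta(V,W)$, then
$V\vdash_\theta W$.
\end{prop}

\begin{proof}
Let $O$ be the union of the ideal $\{R\in T:V\vdash_\theta R\}$. It is open and
contains $V$, and every compact subset of $O$ is contained in a member of this
ideal. So it suffices to prove $W\subseteq O$. Suppose otherwise. Take a shortest
word $v$ with $W_v\setminus O_v\neq\emptyset$, and let $t$ be the least element of
this closed set.

Since $(v,t)\in W\setminus V$, Lemma~\ref{lem:delta} gives
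$\tau(t)\nleq\delta(V,W)$. Hence $\tau(t)\nleq\delta(V^i,W^i)$ for some $i\in J$.
This means that there is a word $u$ with $W^i_u=E_u$ such that
$U\deq E_u\setminus V^i_u$ is a tail and $\tau(t)\nleq\mu(U)$. By
Proposition~\ref{prop:tails} there is a link $\varphi$ with $t\in\dom\varphi$ and
$\ran\varphi\subseteq U$. Restricting it, we may assume
$\dom\varphi\subseteq W_v$.

By~\ref{T1} and~\ref{T2} we have $Z(v,\varphi)\subseteq W$. The minimality of $v$
and $t$ then gives $Z(v,\varphi)\subseteq O$. So there is a test
$R\supseteq Z(v,\varphi)$ with $V\vdash_\theta R$. Let $F$ and $h\in H$ be
determined by $v,u,\varphi$ and $R$.

We claim that the range of $F$ is disjoint from $V^i$. It is enough to show that
$E_{v\varphi w}\cap V^i_{uw}=\emptyset$ for all words $w$. For empty $w$ this holds
because $E_{v\varphi}\subseteq U$. Suppose $s\in E_{v\varphi w\psi}\cap
V^i_{uw\psi}$. Then $s\geq\psi(s')$ for some $s'\in E_{v\varphi w}\subseteq
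E_{uw}$. By~\ref{T1} we get $\psi(s')\in V^i_{uw\psi}$, and by~\ref{T2} we get
$s'\in V^i_{uw}$. The claim follows by induction on the length of $w$.

Thus $h(V^i)=R$, and therefore
\[
 V\vdash_\theta R=h(V^i)\vdash_\theta h(W^i).
\]
So $h(W^i)\subseteq O$. But $F(v,t)=(u,\varphi(t))\in W^i$, whence
$(v,t)\in h(W^i)\subseteq O$, a contradiction.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:con}
A lattice is isomorphic to the congruence lattice of a countable semilattice with
endomorphisms if and only if it is algebraic, meet-semidistributive, and has
countably many compact elements.
\end{theorem}

\begin{proof}
The conditions are necessary by Papert's theorem and because compact congruences
are finitely generated. For the converse, let $L$ be the dual of the given lattice
and construct $\alg T$ as above. For $a\in L$, let $G_a$ be the set of points of
$G$ of type at most $a$, and put
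\[
 \theta_a\deq\{(V,W)\in T^2:V\cap G_a=W\cap G_a\}.
\]
The maps $F$ preserve types, so $\theta_a\in\Con\alg T$. By
Lemma~\ref{lem:delta},
\begin{equation}\label{eq:theta}
 V\vdash_{\theta_a}W\ \Longleftrightarrow\ a\leq\delta(V,W).
\end{equation}
As $\delta$ is onto $M$ and $L$ is dually algebraic, it follows that
$\theta_b\subseteq\theta_a$ if and only if $a\leq b$.

Now take any $\theta\in\Con\alg T$ and let
$a\deq\bigwedge\{\delta(V,W):V\vdash_\theta W\}$. By~\eqref{eq:theta} we have
$\theta\subseteq\theta_a$. Conversely, let $a\leq\delta(V,W)$. Since
$\delta(V,W)$ is cocompact, it lies above a finite submeet of the meet defining
$a$, and Proposition~\ref{prop:derive} gives $V\vdash_\theta W$. Hence
$\theta=\theta_a$, and $a\mapsto\theta_a$ is a dual isomorphism from $L$ onto
$\Con\alg T$.
\end{proof}

\subsection{Comparison with earlier constructions}
Freese, Kearnes and Nation~\cite{FKN95} proved that a finite algebra in a
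congruence meet-semidistributive variety has an upper bounded congruence lattice.
So the semilattice in Theorem~\ref{thm:con} cannot always be finite, even when the
lattice is. The use of an infinite tree to unfold a join-semidistributive lattice
follows~\cite{AGT03}. Countability was exploited together with semidistributivity
in~\cite{AMMNZ06}, to produce prime elements. Our heirs play a similar role: they
give~\eqref{eq:tail}. The guests supply the links which turn the embedding
$a\mapsto\theta_a$ into an isomorphism.

The term $R$ in~\eqref{eq:endo} is essential. It makes $h(\emptyset)$ nonempty in
general, and so the restrictions found in~\cite{AN12a} for operators preserving
the least element do not apply to $\Con\alg T$.

\section{Lattices of subquasivarieties}\label{sec:quasivarieties}

We now pass from semilattices to quasivarieties. The idea of using injective unary
operations, so that only laws in one variable matter, is taken from~\cite{AN12b}
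and~\cite{AHNN22}, where new zeros are also adjoined in representations. The
version below puts no conditions on the endomorphisms and needs only finitely many
operations and no relations.

Let $\alg T=(T;\vee,H)$ be any countable semilattice with endomorphisms. Adding
constant maps to $H$ does not change $\Con\alg T$, so we assume that $H$ contains
all of them. Write $H=\{h_i:i\in\mathbb Z\}$, and fix an element $o\in T$.

\subsection{Traces}
Our signature consists of five unary symbols $\sr,\su,\sg,\sP,\sQ$. In this
section words are in these letters and act from right to left. For negative $j$,
the notation $\su^j$ stands for $\sr^{-j}$. The letters act on
$\Id T\times\mathbb Z$ by
\begin{gather*}
 \sr(I,i)\deq(I,i-1),\qquad \su(I,i)\deq(I,i+1),\qquad
 \sg(I,i)\deq(h_i^{-1}(I),i),\\
 \sP(I,i)=\sQ(I,i)\deq(T,0).
\end{gather*}
Call $(I,i)$ \emph{accepting} if $i=0$ and $o\in I$. Let $\Sigma$ be the set of
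words, including the empty one, in the three letters $\sr,\su,\sg$. The
\emph{trace} of a pair $(I,i)$, and of an element $x$ of an algebra in our
signature, are the sets
\[
 \tr(I,i)\deq\{w\in\Sigma:w(I,i)\text{ is accepting}\},\qquad
 \tr(x)\deq\{w\in\Sigma:\sP wx=\sQ wx\}.
\]
For pairs and elements alike, if $w'\in\Sigma$, then the trace of $w'x$ is
$\{w:ww'\in\tr(x)\}$. Consequently,
\begin{equation}\label{eq:shift}
 \tr(x)=\tr(I,i)\ \Longrightarrow\ \tr(w'x)=\tr(w'(I,i))
 \quad\text{for }w'\in\Sigma.
\end{equation}
For a stable set $X$, put $\widehat X\deq\{\tr(I,i):I\in X,\ i\in\mathbb Z\}$.

\begin{lemma}\label{lem:traces}
Let $I,J\in\Id T$ and $i,j\in\mathbb Z$.
\begin{enumerate}
\item $\tr(\emptyset,i)=\emptyset$ and $\tr(I,i)\cap\tr(J,i)=\tr(I\cap J,i)$. If
$i\neq j$, then $\tr(I,i)\cap\tr(J,j)=\emptyset$.
\item If $I\neq\emptyset$ and $\tr(I,0)=\tr(J,j)$, then $I=J$.
\item The map $I\mapsto\tr(I,i)$ is continuous. If $X$ is stable, then
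$\widehat X$ is closed in $2^\Sigma$ and closed under nonempty intersections.
\end{enumerate}
\end{lemma}

\begin{proof}
A word $w\in\Sigma$ shifts the second coordinate by an amount depending only on
$w$, and replaces the first by its preimage under a map depending only on $w$ and
the initial second coordinate. This gives (1) and continuity.

If $h_n$ is constant with value $k$, then $\su^{-n}\sg\su^n\in\tr(I,0)$ if and
only if $k\in I$. So $\tr(I,0)$ determines $I$, and it is nonempty when $I$ is.
Together with (1) this proves (2).

All words in $\tr(I,i)$ have length at least $|i|$. So a convergent sequence in
$\widehat X$ either tends to $\emptyset=\tr(\emptyset,0)$, or has a subsequence
with constant second coordinate, in which case its limit is in $\widehat X$ by
compactness of $X$. Thus $\widehat X$ is closed. By (1) it is closed under finite
nonempty intersections, and hence under all nonempty ones.
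\end{proof}

\subsection{The quasivarieties $\K_X$}
Call an algebra \emph{tame} if for all its elements $x,y$ the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $\alpha,\beta$ are letters and $\alpha x=\beta y$, then $x=y$,
and either $\alpha=\beta$ or $\{\alpha,\beta\}=\{\sP,\sQ\}$.
\item\label{A2} $wx\neq x$ for every nonempty word $w$.
\end{enumerate}
Tame algebras are nontrivial. For a stable set $X$, let $\K_X$ consist of the
one-element algebras and of those tame algebras in which every element $x$
satisfies
\[
 \tr(x)\in\widehat X\qquad\text{and}\qquad\tr(\sP x)=\tr(\sQ x)=\tr(T,0).
\]
Put $\K\deq\K_{\Id T}$. We write $\gen x$ for the subalgebra generated by $x$.

\begin{lemma}\label{lem:KX}
Each $\K_X$ is a nontrivial quasivariety, and $\K_X\subseteq\K_Y$ if and only if
$X\subseteq Y$.
\end{lemma}

\begin{proof}
Tameness is preserved by subalgebras, ultraproducts, and products of nonempty
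families, and trivial factors may be ignored. The trace of an element of a product
is the intersection of the traces of its coordinates. In an ultraproduct it is
their limit along the ultrafilter. So $\K_X$ is a quasivariety by
Lemma~\ref{lem:traces}(3).

Let $I\in X$ and $\sigma=(I,0)$. Let $A$ be the set of all words which have no
suffix of the form $\sQ w$ with $w\sigma$ accepting. Each letter $\alpha$ acts on
$A$ by sending $w$ to the word $\alpha w$, except that $\sQ$ sends $w$ to $\sP w$
if $w\sigma$ is accepting. The resulting algebra $\alg A$ is tame. The map
$w\mapsto w\sigma$ from $A$ to $X\times\mathbb Z$ commutes with all five letters,
and $\sP$ and $\sQ$ agree at $w$ exactly when $w\sigma$ is accepting. So the trace
of $w$ in $\alg A$ is $\tr(w\sigma)$. Hence $\alg A\in\K_X$, and the empty word
has trace $\tr(I,0)$.

In particular $\K_X$ is nontrivial. If $\K_X\subseteq\K_Y$, then
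$\tr(I,0)\in\widehat Y$ for all $I\in X$, and $X\subseteq Y$ follows by
Lemma~\ref{lem:traces}(2). The converse is obvious.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $\alg A,\alg B\in\K$ be nontrivial, let $x,x'\in A$ and $y\in B$.
\begin{enumerate}
\item If $\gen x\cap\gen{x'}\neq\emptyset$, then $x\in\gen{x'}$ or $x'\in\gen x$.
\item If $\tr(x)=\tr(y)$, then $\gen x\cong\gen y$.
\item The subalgebras $\gen{\sg\su^ix}$, for $i\geq0$, are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use~\ref{A1} to cancel letters from the left in an equation $wx=w'x'$
until one of the words is empty. The same cancellation, together with~\ref{A2},
shows that $wx=w'x$ holds if and only if
\begin{quote}
$w$ and $w'$ have equal length, and at each position where they differ the two
letters are $\sP$ and $\sQ$, and $\sP ux=\sQ ux$ for the part $u$ of $w$ to the
right of that position.
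\end{quote}
This gives (3): for $i<j$, words ending in $\sg\su^i$ and $\sg\su^j$ have the
letters $\sg$ and $\su$ in position $i+1$ from the right.

For (2), it suffices to see that $\tr(x)$ determines whether $\sP ux=\sQ ux$. If
$u\in\Sigma$, this equation says $u\in\tr(x)$. Otherwise $u=u_1\alpha u_2$ with
$u_1\in\Sigma$ and $\alpha\in\{\sP,\sQ\}$, and the equation says
$u_1\in\tr(T,0)$. Hence $wx\mapsto wy$ is a well-defined isomorphism.
\end{proof}

\begin{prop}\label{prop:realise}
Every nontrivial subquasivariety of $\K$ is of the form $\K_X$ for a stable set
$X$. Consequently, $\Lq(\K)\cong\one+(\Con\alg T)^{\partial}$, where $\partial$
denotes the dual lattice.
\end{prop}

\begin{proof}
Let $\Q\subseteq\K$ be a nontrivial quasivariety. Say that a trace is
\emph{realised} if it is the trace of an element of a nontrivial member of $\Q$,
and put
\[
 X\deq\{I\in\Id T:\tr(I,0)\text{ is realised}\}.
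\]
Realised traces are closed under binary intersections and limits, since $\Q$ is
closed under products and ultraproducts. So, by Lemma~\ref{lem:traces}, $X$ is
closed, and closed under binary intersections. It is closed under $h_i^{-1}$
by~\eqref{eq:shift}, applied to $\su^{-i}\sg\su^i$. Any elements $\sP x$ and
$\su\sP x$ of a nontrivial member of $\Q$ realise $\tr(T,0)$ and $\tr(T,1)$, whose
intersection is empty. Hence $T,\emptyset\in X$, and $X$ is stable. Applying
\eqref{eq:shift} to powers of $\su$ we see that the realised traces are exactly
the members of $\widehat X$. In particular, $\Q\subseteq\K_X$.

Every algebra embeds into an ultraproduct of its finitely generated subalgebras.
So for the reverse inclusion it suffices to consider a nontrivial $\alg A\in\K_X$
with a minimal generating set $\{x_1,\ldots,x_n\}$. By Lemma~\ref{lem:cyclic}(1),
$\alg A$ is the disjoint union of the $\gen{x_i}$. Write $\tr(x_i)=\tr(I_i,k_i)$,
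and choose a nontrivial $\alg B_i\in\Q$ with an element $b_i$ of this trace. Put
$\alg B_0\deq\alg B_1$ and $b_0\deq b_1$. For $1\leq i\leq n$ define
$y_i\in B_0\times\cdots\times B_n$ by
\[
 y_i(j)\deq\begin{cases}
 b_i&\text{if }j=i,\\
 \su^{k_i}\sP\sg\su^ib_j&\text{if }j\neq i.
 \end{cases}
\]
For $j\neq i$ the trace of $y_i(j)$ is $\tr(T,k_i)$, which contains
$\tr(I_i,k_i)$. So $\tr(y_i)=\tr(x_i)$, and $\gen{y_i}\cong\gen{x_i}$ by
Lemma~\ref{lem:cyclic}(2). Looking at coordinate $0$ and using
Lemma~\ref{lem:cyclic}(3), we see that the $\gen{y_i}$ are pairwise disjoint.
All operations being unary, their union is a subalgebra isomorphic to $\alg A$.
Therefore $\alg A\in\Q$, and $\Q=\K_X$.

The last statement follows from Lemmas~\ref{lem:duality} and~\ref{lem:KX}; the new
zero is the trivial quasivariety.
\end{proof}

\subsection{The characterisation}
Putting the two constructions together we obtain the second main result.

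\begin{theorem}\label{thm:main}
For any lattice $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is dually algebraic, join-semidistributive, and has countably many
cocompact elements.
\item $\one+L\cong\Lq(\K)$ for a quasivariety $\K$ of algebras with five unary
operations.
\item $L$ is isomorphic to an interval of $\Lq(\K)$ for a quasivariety $\K$ of
countable signature, possibly with relation symbols.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then by Theorem~\ref{thm:con} the dual of $L$ is isomorphic to
$\Con\alg T$ for a countable semilattice with endomorphisms $\alg T$, and
Proposition~\ref{prop:realise} gives (2). Clearly (2) implies (3). Finally, (3)
implies (1) by Lemma~\ref{lem:necessary}, since the three properties pass to
intervals.
\end{proof}

\begin{cor}\label{cor:one-atom}
A lattice with exactly one atom is isomorphic to $\Lq(\K)$ for a quasivariety $\K$
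of algebras of countable signature if and only if it is dually algebraic and
join-semidistributive, has countably many cocompact elements, and its zero is
cocompact. The signature can then be taken finite.
\end{cor}

\begin{proof}
Necessity is Lemma~\ref{lem:necessary}, as the trivial quasivariety is
axiomatised by $x=y$. Conversely, if zero is cocompact, then by Zorn's lemma every
nonzero element lies above an atom. So the lattice is $\one+L$, where $L$ is the
filter generated by its atom, and Theorem~\ref{thm:main} applies to $L$.
\end{proof}

\begin{cor}\label{cor:finite}
A finite lattice with one atom is a subquasivariety lattice if and only if it is
join-semidistributive. An arbitrary finite lattice is an interval in a
subquasivariety lattice if and only if it is join-semidistributive.
\end{cor}

The leaf mentioned in Section~\ref{sec:intro} is join-semidistributive, so it is
covered by Corollary~\ref{cor:finite}, although it is not lower bounded. The next
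corollary sharpens Q-universality by replacing quotients of sublattices with
intervals.

\begin{cor}\label{cor:universal}
Let $\mathcal V$ be the variety of all algebras with five unary operations. For
every quasivariety $\K$ of countable signature, $\Lq(\K)$ is isomorphic to an
interval of $\Lq(\mathcal V)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $L=\Lq(\K)$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} gives many lattices between the two extremes contrasted
in~\cite{KS26}. For example, let $L$ be the ordinal sum, of type $\omega$, of all
finite join-semidistributive lattices, with a top added. It is countable and
complete and has the descending chain condition, so it satisfies condition (1). By
a theorem of Freese and Nation~\cite{FN73}, it satisfies no nontrivial lattice
identity. The corresponding quasivariety is nevertheless not Q-universal, because
it has only countably many subquasivarieties.
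\end{rem}

\begin{rem}\label{rem:limits}
Neither the new zero nor countability can be dropped from Theorem~\ref{thm:main}.
The lattice of convex subsets of a four-element chain is join-semidistributive,
but by the description of the finite atomistic case in~\cite{ADG93} it is not a
subquasivariety lattice. As for countability, Gorbunov proved that the top of
every subquasivariety lattice is a join of join-prime elements, whereas there is a
nontrivial dually algebraic join-semidistributive lattice $L$ with no join-prime
element; see~\cite{AMMNZ06} for both facts. For this $L$, the lattice $\one+L$ is
not a subquasivariety lattice in any signature.
\end{rem}

\subsection{Logical reading}
Moraschini and Raftery~\cite{MR19} showed that the matrix power $\K^{[2]}$ of any
quasivariety of algebras $\K$ is the equivalent algebraic semantics of a logic
algebraizable in the sense of~\cite{BP89}. The construction keeps the signature
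countable, and it preserves and reflects closure under subalgebras, products and
ultraproducts, so $\Lq(\K^{[2]})\cong\Lq(\K)$. Theorem~\ref{thm:main} therefore
translates as follows. The intervals in lattices of finitary extensions of
algebraizable logics in countable languages are exactly the algebraic
meet-semidistributive lattices with countably many compact elements. If we
restrict attention to logics which, like intuitionistic logic and its
implication--negation fragment, have just one maximal consistent extension, then
the full lattices of finitary extensions are exactly the same lattices with a new
top adjoined for the inconsistent logic.

\end{document}
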